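\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\X}{\mathcal X}
\newcommand{\dbar}{\bar\partial}

\title[Hybrid classes]{An elementary proof that hybrid classes of generalized polynomial-like mappings are analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hybrid class, external symmetry, vertical vector field}

\begin{document}
\begin{abstract}
Lin, Shen and Wang proved that the local hybrid class of a generalized polynomial-like mapping is a closed complex submanifold, whose codimension is the number of critical points in the filled Julia set. We give a shorter proof, which needs no rigidity theorem, no a priori bounds and no straightening.
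\end{abstract}
\maketitle

\section{Introduction}
Douady and Hubbard~\cite{DH} described a polynomial-like mapping by its dynamics on the filled Julia set, the hybrid class, and its dynamics outside that set. In his work on renormalization, Lyubich~\cite{L} showed that hybrid classes of quadratic-like mappings with connected Julia set are complex hypersurfaces. Lin, Shen and Wang~\cite{LSW} recently extended this to all generalized polynomial-like mappings. Our purpose is to prove their theorem by elementary means.

Let $U\Subset V$ be non-empty open subsets of $\C$ with finitely many components, all of them Jordan disks with real analytic boundary. A map $f:U\to V$ is a {\em generalized polynomial-like mapping (GPL)} if
\begin{itemize}
\item $f$ is holomorphic near $\overline U$, and $f'\ne0$ on $\partial U$;
\item $f$ maps every component of $U$ properly onto a component of $V$;
\item $U$ meets every component of $V$.
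\end{itemize}
The {\em filled Julia set} $K(f)$ consists of the points whose orbits stay in $U$.

For a bounded open set $W\subset\C$, let $\mathcal B_W$ be the space of functions continuous on $\overline W$ and holomorphic in $W$, with the supremum norm. For $f\in\mathcal B_W$, let $K_*(f)$ be the set of points whose orbits stay in $\overline W$. We write $f\in\mathcal Q_W$ if $K_*(f)$ lies in $W$, meets every component of $W$, and is the filled Julia set of a GPL restriction of $f$. The {\em criticality} $d(f)$ is then the number of zeros of $f'$ in $K_*(f)$. Critical points are always counted with multiplicity.

Two maps $f,g\in\mathcal Q_W$ are {\em hybrid equivalent} if some quasiconformal (qc) homeomorphism $\phi$ of $\C$ maps $K_*(f)$ onto $K_*(g)$, satisfies $\phi\circ f=g\circ\phi$ near $K_*(f)$, and has $\dbar\phi=0$ a.e.\ on $K_*(f)$. In this case $d(f)=d(g)$. For $f\in\mathcal V\subset\mathcal Q_W$, let $\mathcal H_*(f,\mathcal V)$ be the connected component of $f$ in the set of maps in $\mathcal V$ hybrid equivalent to $f$.

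\begin{theorem}[{\cite[Theorem 1.2]{LSW}}]\label{thm:main}
Let $f_0\in\mathcal Q_W$ and $d=d(f_0)$. There is an open ball $\mathcal V_0\subset\mathcal Q_W$ of $\mathcal B_W$, centered at $f_0$, with the following property. If $\mathcal V\subset\mathcal V_0$ is open, $f\in\mathcal V$ and $d(f)=d$, then $\mathcal H_*(f,\mathcal V)$ is closed in $\mathcal V$ and is an embedded complex analytic submanifold of $\mathcal B_W$ of codimension $d$.
\end{theorem}

The last assertion means that, near each of its points, the set is the zero set of a holomorphic submersion to $\C^d$.

Lyubich's argument depends on continuity of straightening, which fails in higher degree~\cite{DH}. Further special cases appear in~\cite{ALM,Smania}. The only general proof we know is that of~\cite{LSW}, which has three parts. First, $\mathcal H_*(f,\mathcal V)$ is placed in a {\em marked} hybrid class. This uses the rigidity theorem of Peng and Tan~\cite{PT} and the solution of the Branner--Hubbard conjecture~\cite{KvS,QY}, both of which rest on the enhanced nest~\cite{KSS} and the covering lemma~\cite{KL}. Second, the codimension is computed by proving continuity of the vertical spaces, adding branches to the map, straightening it, and applying a theorem of Astorg~\cite{Astorg}. Third, smoothness is deduced from a density property of tangent cones.

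We keep the marked classes of~\cite{LSW}, together with the observation that a connected set meeting only finitely many of them lies in one. The three parts are replaced as follows.
\begin{itemize}
\item The maps to be compared are already hybrid equivalent, so a rigidity theorem is more than is needed. It is enough to study qc symmetries of a single map outside its filled Julia set. We show that those which extend across this set, conformally a.e.\ on it, have finite index. The proof uses Koebe's theorem and plane topology. It does not matter whether wandering components are points.
\item The codimension is the Fredholm index of $\gamma\mapsto f'\gamma-\gamma\circ f$, taken modulo functions holomorphic in $U$. The second term is compact, and the first is a Toeplitz operator whose index counts the zeros of $f'$.
\item The same operator shows directly that a marked class is locally defined by $d$ explicit equations.
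\end{itemize}

Several other ingredients are borrowed. The deformation in \S\ref{sec:marked} is the mating of~\cite{DH}, used as in~\cite{L,LSW}, and Lemma~\ref{lem:ext} has a counterpart in~\cite{LSW}. In \S\ref{sec:sym} we use the puzzle of~\cite{BH} and the classical contour argument for removability. Annuli free of the postcritical set and pull-backs by first entry are familiar from~\cite{KSS,QY}. Our rotation numbers are modeled on the invariant modulo $(\text{degree}-1)$ of~\cite{DH} and on the twist periods of~\cite{BH,DP}. The operator $S$ of \S\ref{sec:vert} is Lyubich's construction of the vertical part of a vector field~\cite{L}. We prove everything we need about these objects.

Besides classical function theory and the invariance of the Fredholm index under compact perturbations, we use the following textbook facts; see~\cite[Chapters 4, 5]{AIM}. Let
$$\mathcal C\nu(z)=\frac1\pi\int\frac{\nu(\zeta)}{z-\zeta}\,dA(\zeta),$$
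where $\nu$ is supported in a fixed disk.
\begin{itemize}
\item If $\nu\in L^2$, then $\mathcal C\nu\in W^{1,2}_{loc}$ and $\dbar\mathcal C\nu=\nu$. If $\nu\in L^\infty$, then $\mathcal C\nu$ is continuous and $\|\mathcal C\nu\|_\infty=O(\|\nu\|_\infty)$.
\item If $\|\nu\|_\infty<1$, there is a unique qc homeomorphism $\varphi^\nu(z)=z+O(1/z)$ of $\C$ with Beltrami coefficient $\nu$. The map $\nu\mapsto\varphi^\nu-\id$ is holomorphic for the supremum norms, and its derivative at $0$ is $\mathcal C$.
\item A $W^{1,2}_{loc}$ solution on $\C$ of a Beltrami equation, with coefficient of norm less than $1$, is an entire function of a qc homeomorphism of $\C$.
\end{itemize}

In \S\ref{sec:marked} we define marked classes and compare them with hybrid classes, using the finite index theorem proved in \S\ref{sec:sym}. In \S\ref{sec:vert} we compute the Fredholm index. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}.

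\section{Marked hybrid classes}\label{sec:marked}
In this section we choose the ball $\mathcal V_0$ and divide its maps of criticality $d$ into closed marked classes. The main result is Proposition~\ref{prop:conn}.

Take a GPL restriction of $f_0$ with filled Julia set $K_*(f_0)$. Shrink its range slightly, keeping the boundary off the critical orbits, and pull back many times. This gives a GPL $f_0:U_0\to V$ with the same filled Julia set, such that $V\Subset W$, the components of $V$ have disjoint closures, as do those of $U_0$, and all critical points in $\overline{U_0}$ lie in $K_*(f_0)$.

Fix a thin collar of $\partial U_0$ in $V$, and a smooth function $\chi_0$ supported in it and equal to $1$ near $\partial U_0$. For $g$ near $f_0$, take the branch of $g^{-1}\circ f_0$ on the collar which is close to the identity, and put
$$h_g=\id+\chi_0\cdot(g^{-1}\circ f_0-\id),\qquad U_g=h_g(U_0).$$
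For $g$ in a small ball $\mathcal V_0$ around $f_0$, the map $h_g$ is $C^1$-close to the identity, so it is a diffeomorphism of $\C$. By the argument principle, $g:U_g\to V$ is a GPL with exactly $d$ critical points. As $g\to f_0$, the sets $K_*(g)$ accumulate only on $K_*(f_0)$, so we may assume $K_*(g)\subset U_g$. Then $K_*(g)$ is the filled Julia set $K(g)$ of this GPL. It meets every component of $V$, hence of $W$, and so $\mathcal V_0\subset\mathcal Q_W$.

From now on, iterates refer to these GPLs, and $V_n(g)=g^{-n}(V)$. The diffeomorphism $h_{f,g}=h_g\circ h_f^{-1}$ depends holomorphically on $g$ in the $C^1$ norm, and
\begin{equation}\label{eq:h}
h_{f,g}=\id\ \text{ near }\C\setminus V,\qquad g\circ h_{f,g}=f\ \text{ near }\partial U_f.
\end{equation}
Both neighborhoods are independent of $g$, and $h_{f,g}$ is holomorphic in them.

Let $\mathcal N=\{f\in\mathcal V_0:d(f)=d\}$, and let $f\in\mathcal N$. All critical points of $f|_{U_f}$ lie in $K(f)$. For a bounded function $\nu$ on $V\setminus U_f$, define its invariant extension by
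$$\nu^\#=(\nu\circ f^n)\,\overline{(f^n)'}/(f^n)'\quad\text{on }V_n(f)\setminus V_{n+1}(f),\quad n\ge0,$$
and by $\nu^\#=0$ on $K(f)$ and outside $V$. For $g\in\mathcal V_0$, put
$$\mu_{f,g}=(\dbar h_{f,g}/\partial h_{f,g})^\#,\qquad \varphi_{f,g}=\varphi^{\mu_{f,g}}.$$
The coefficient $\mu_{f,g}$ vanishes near $\partial V\cup\partial U_f$ and is $f$-invariant near $\overline{U_f}$. Hence $G=\varphi_{f,g}\circ f\circ\varphi_{f,g}^{-1}$ is holomorphic near $\varphi_{f,g}(\overline{U_f})$, and $\Phi=\varphi_{f,g}\circ h_{f,g}^{-1}$ is holomorphic near $\C\setminus U_g$. By \eqref{eq:h},
\begin{equation}\label{eq:Phi}
\Phi\circ g=G\circ\Phi\quad\text{near }\partial U_g.
\end{equation}
The {\em marked hybrid class} of $f$ is
$$\mathcal H_\#(f)=\{g\in\mathcal V_0:\ \varphi_{f,g}=\id\text{ on }\C\setminus V\}.$$
It is closed in $\mathcal V_0$, because $\varphi_{f,g}$ is continuous in $g$.

\begin{proposition}\label{prop:conn}
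The marked classes partition $\mathcal N$, and the maps in one marked class are hybrid equivalent. Every connected set $E\subset\mathcal N$ of mutually hybrid equivalent maps lies in one marked class.
\end{proposition}

\begin{lemma}\label{lem:ext}
Let $f,g$ belong to a connected subset of $\mathcal N$. Then $h_{f,g}|_{\C\setminus U_f}$ extends to a qc homeomorphism $H:\C\setminus K(f)\to\C\setminus K(g)$ with $H\circ f=g\circ H$ on $U_f\setminus K(f)$.
\end{lemma}

\begin{proof}
For $n\ge1$ and any $f,g\in\mathcal N$, write $f\sim_n g$ if $h_{f,g}|_{\C\setminus U_f}$ extends to a homeomorphism $H:\C\setminus V_n(f)\to\C\setminus V_n(g)$ with $H\circ f=g\circ H$ on $U_f\setminus V_n(f)$. This is an equivalence relation. The extension is unique, since it arises by successive lifts through an unbranched covering, with prescribed boundary values.

The equivalence classes are open in $\mathcal N$. Indeed, $f^j$ has no critical point on the compact set $\overline{V_j(f)}\setminus V_{j+1}(f)$. So for $g$ close to $f$ and $0\le j<n$, the equation $g^j\circ H=h_{f,g}\circ f^j$ has a unique solution $C^1$-close to the identity near this set. By \eqref{eq:h}, these solutions and the identity of $\C\setminus V$ agree near the common boundaries. After a cutoff inside $V_n(f)$, they form a diffeomorphism of $\C$. It conjugates $f$ to $g$ on $\overline{U_f}\setminus V_n(f)$, so by the argument principle it maps $V_n(f)$ onto $V_n(g)$.

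A connected set therefore lies in one class for every $n$, and the extensions fit together to give $H$. Off the analytic curves $\partial V_n(f)$, the map $H$ is locally a composition of $h_{f,g}$ with conformal maps. Thus it is qc.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conn}]
Let $g\in\mathcal H_\#(f)$. Analytic continuation gives $\Phi=\id$, and then $G=g$ on $U_g$ by \eqref{eq:Phi}. So $h_{f,g}|_{\C\setminus U_f}$ extends to a hybrid conjugacy from $f|_{U_f}$ to $g|_{U_g}$. Conversely, any such extension has Beltrami coefficient $\mu_{f,g}$ and is the identity outside $V$, so it equals $\varphi_{f,g}$ and $g\in\mathcal H_\#(f)$. Such extensions can be composed and inverted, which proves the first assertion.

Fix $f\in E$. For $g\in E$, let $H_g$ be given by Lemma~\ref{lem:ext}, and let $\phi_g$ be any hybrid conjugacy from $f$ to $g$. Then $\sigma_g=\phi_g^{-1}\circ H_g$ belongs to the group $\Gamma$ of Theorem~\ref{thm:index} below. Suppose that $\sigma_{g'}\sigma_g^{-1}\in\Gamma_0$. Then
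$$H_{g'}\circ H_g^{-1}=\phi_{g'}\circ\sigma_{g'}\sigma_g^{-1}\circ\phi_g^{-1}$$
extends to a qc homeomorphism of $\C$ which has Beltrami coefficient $\mu_{g,g'}$ and is the identity outside $V$. Hence $g'\in\mathcal H_\#(g)$. As $\Gamma_0$ has finite index, $E$ meets only finitely many marked classes. They are closed and disjoint, so $E$ lies in one of them.
\end{proof}

\section{External symmetries}\label{sec:sym}
Fix $f\in\mathcal N$, and write $U=U_f$, $V_n=V_n(f)$ and $K=K(f)$. Let $\Gamma$ be the group of qc homeomorphisms of $\widehat\C\setminus K$ which fix $\infty$ and commute with $f$ near $K$. Let $\Gamma_0$ be the subgroup of those $\sigma$ which extend to a qc homeomorphism of $\widehat\C$ with $\dbar\sigma=0$ a.e.\ on $K$. This section proves the following.

\begin{theorem}\label{thm:index}
$\Gamma_0$ has finite index in $\Gamma$.
\end{theorem}

We show that $\sigma$ extends if it is close to holomorphic functions on the boundaries of enough puzzle pieces. This is automatic for pull-backs of bounded degree. For the remaining pieces that we need, $\sigma$ is nearly a rotation, and there are only boundedly many possibilities for the angle.

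\subsection{An extension criterion}
A {\em piece} of depth $t$ is a component of $V_t$. Pieces are analytic Jordan disks, and any two are nested or have disjoint closures. An {\em end} is a component $x$ of $K$. It is the intersection of the pieces $Q_t(x)$ of depth $t$ containing it. The ends form a compact metrizable space on which $f$ acts continuously, and the pieces give a base of closed and open sets. An end is {\em critical} if it contains a critical point. Removing $K$ does not disconnect a piece, or the annulus between two nested pieces.

Let $\sigma\in\Gamma$. Choose $m\ge2$ so that on $V_{m-1}\setminus K$ the map $\sigma$ takes values in $U$ and commutes with $f$. Then $\sigma(V_{t+m-1}\setminus K)\subset V_t$ for all $t\ge0$. By connectedness, $\sigma$ induces a map of the ends such that
\begin{equation}\label{eq:m}
\sigma\bigl(\overline{Q_{t+m}(x)}\setminus K\bigr)\subset Q_t(\sigma x)\qquad\text{for all }t\ge0.
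\end{equation}
Thus $\Gamma$ acts on the ends by homeomorphisms commuting with $f$. It permutes the critical ends, since $x$ is critical exactly when $f$ is non-injective on $Q_t(x)\setminus K$ for all $t\geq 1$. So the subgroup $\Gamma_1$ fixing every critical end has finite index.

We use two standard consequences of Koebe's theorem. First, suppose that a path in $V$ is cut into at most $\ell$ arcs, each lying in a round disk over whose double $f^k$ is an unbranched covering. If a lift of the path joins $z$ to $z'$, then
\begin{equation}\label{eq:koebe}
|z-z'|\le C(\ell)\,|(f^k)'(z')|^{-1}.
\end{equation}
Here $f^k$ may be restricted to a piece containing the lift. Second, for every compact $Y\subset V\setminus K$,
\begin{equation}\label{eq:poincare}
\sup_{w\in Y}\ \sum_{k\ge0}\ \sum_{f^k(z)=w}|(f^k)'(z)|^{-2}<\infty.
\end{equation}
Indeed, the pull-backs of a disk contained in some $V_j\setminus V_{j+2}$ are univalent and cover each point of $V$ at most twice, so their total area is finite.

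Call an end $x$ {\em tame} for $\sigma$ if there are a piece $Q$ of depth greater than $m$ and an integer $C$ such that infinitely many pieces $R\supset x$ have the following property: $f^k(R)=Q$ for some $k$, and some function $\psi_R$, holomorphic near $\overline R$, satisfies
\begin{equation}\label{eq:tame}
|\sigma-\psi_R|\le C\,|(f^k)'\circ\sigma|^{-1}\quad\text{on }\partial R.
\end{equation}

\begin{lemma}\label{lem:crit}
If every end is tame for $\sigma$, then $\sigma\in\Gamma_0$.
\end{lemma}

\begin{proof}
For fixed $(Q,C)$, summing over all $R$ with the above property gives
$$\sum_R\int_{\partial R}|\sigma-\psi_R|\,|dz|\le C\int_{\partial Q}\sum_k\sum_{f^k(z)=w}\frac{|dw|}{|(f^k)'(z)\,(f^k)'(\sigma z)|}.$$
This is finite by Cauchy--Schwarz and \eqref{eq:poincare}, because $\sigma$ maps $f^{-k}(w)$ injectively into $f^{-k}(\sigma w)$. There are countably many pairs $(Q,C)$. Given $j$, discard finitely many pieces for each pair, so that all remaining pieces have depth at least $j$ and the total of all the sums is less than $1/j$. The remaining pieces still cover $K$. By compactness, finitely many disjoint ones do. Let $O_j$ be their union.

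Take a disk $B\Supset V$ and apply the Cauchy--Pompeiu formula to $\sigma$ on $B\setminus\overline{O_j}$. For $z\notin K$, the contribution of $\partial O_j$ tends to $0$, since we may subtract $\psi_R$ from $\sigma$ on each $\partial R$. Also $\dbar\sigma\in L^2(B\setminus K)$, because $\sigma$ is qc and $\sigma(B\setminus K)$ is bounded. In the limit,
$$\sigma=\psi+\mathcal C(1_{B\setminus K}\,\dbar\sigma)\quad\text{a.e.\ on }B\setminus K,$$
with $\psi$ holomorphic in $B$. This extends $\sigma$ to a $W^{1,2}_{loc}$ function on $\C$ with $\dbar\sigma=0$ a.e.\ on $K$. The extension solves a Beltrami equation, so it is an entire function of a qc homeomorphism. That entire function is injective near $\infty$, hence affine.
\end{proof}

\subsection{Conical ends and minimal sets}
If pieces $R,f(R),\dots,f^{l-1}(R)$ are disjoint, then $f^l|_R$ has degree at most $2^d$. This applies when $R$ is the pull-back of a piece $Q$ along an orbit which first enters $Q$ at time $l$. Indeed, if $f^a(R)\subset f^b(R)$ with $a<b<l$, the orbit would enter $Q$ at time $l-b+a$.

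Call a family of pieces {\em bounded} if its members are mapped by iterates of $f$, with uniformly bounded degree, onto pieces of one fixed depth. An end is {\em conical} if it lies in infinitely many members of a bounded family. A minimal non-empty closed forward invariant set of ends is {\em persistent} if it contains no conical end.

\begin{lemma}\label{lem:conical}
\begin{enumerate}
\item Conical ends are tame for every $\sigma\in\Gamma$.
\item The orbit closure of a non-conical end meets only finitely many members of any bounded family, and it contains a persistent set.
\item There are at most $d$ persistent sets. Each contains a critical end and is fixed pointwise by $\Gamma_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x$ be conical. Passing to smaller pieces around $x$, we find infinitely many $R\supset x$ which are mapped with bounded degree onto one piece $Q$ of depth greater than $m$. The curve $\sigma(\partial R)$ is a lift of $\sigma(\partial Q)$, traversed a bounded number of times. So \eqref{eq:koebe} gives \eqref{eq:tame} with a constant $\psi_R$.

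(2) If the orbit closure of $x$ meets infinitely many members, so does the orbit. Pulling them back by first entry shows that $x$ is conical. In particular, the orbit closure of a non-conical end contains no conical end, so its minimal subsets are persistent.

(3) If a minimal set contains no critical end, deep pieces pull back univalently along it, so its ends are conical. Thus a persistent set is the orbit closure of a critical end.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $M$ be persistent and $s\ge1$. For arbitrarily large $t$ there is $p\in M$ with $M\cap Q_t(p)\subset Q_{t+s}(p)$.
\end{lemma}

\begin{proof}
Suppose not. Then $M$ is infinite, so it has no periodic end. Moreover, with $r=ds$, every deep piece $R$ meeting $M$ contains $2^d$ pieces which are $r$ levels deeper and meet $M$. If $R$ is deep enough, then $R,\dots,f^{r-1}(R)$ are disjoint by compactness of $M$, so $\deg f^r|_R\le2^d$.

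Fix a large $t$. We construct nested pieces $R_j$ of depth $t+jr$, meeting $M$, with $\deg f^{jr}|_{R_j}\le2^d$. The choice of $R_0$ is free. Given $R_j$, the map $f^{jr}$ has fewer than $2^d$ critical points in it, so it is univalent on one of the $2^d$ subpieces. Take that one as $R_{j+1}$. Then $\bigcap R_j$ is a conical end in $M$, a contradiction.
\end{proof}

\subsection{Rotation numbers}\label{subsec:rot}
Fix a persistent set $M$ and a finite set $\mathcal S=\mathcal S^{-1}\subset\Gamma_1$. Choose one $m$ for all $\sigma\in\mathcal S$, with $m\ge\#M$ if $M$ is finite. By Lemma~\ref{lem:gap}, there are $p\in M$ and $n\ge5m$ with
\begin{equation}\label{eq:gap}
M\cap Q_{n-3m}(p)\subset Q_{n+3m}(p).
\end{equation}
We take $n$ so large that a piece of depth $n-3m$ meeting $M$ contains no critical end outside $M$, and contains just one end of $M$ if $M$ is finite. Implied constants may depend on these choices, but not on the variables $x$ and $k$ below. Put
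\begin{align*}
R_j(x,k)&=Q_{n+k+jm}(x),&&-3\le j\le3,\\
A_j(x,k)&=R_{-j}(x,k)\setminus\overline{R_j(x,k)},&&j=1,2,3.
\end{align*}
If $\sigma\in\mathcal S$ fixes $x$, then \eqref{eq:m} for $\sigma^{\pm1}$ gives $\sigma(\partial R_0)\subset A_1$ and $\sigma(A_2\setminus K)\subset A_3$.

Call $(x,k)$ {\em clean} if $R_3(p,0)$ contains $f^k(x)$ and all critical values of $f^k$ on $R_{-3}(x,k)$. Then $R_j(x,k)$ is the full preimage of $R_j(p,0)$ in $R_{-3}(x,k)$, and $f^k:A_3(x,k)\to A_3(p,0)$ is a covering of annuli, of some degree $D=D(x,k)$. Call $k$ a {\em return time} if $f^k(p)\subset Q_n(p)$. For such $k$ the pair $(p,k)$ is clean by \eqref{eq:gap}, since the critical values in question lie on ends of $M$.

Fix a point $w$ of $p$. For a clean pair, any branch of
$$\rho=(f^k-w)^{1/D}$$
is single-valued and injective on $A_3(x,k)$. Each $\sigma\in\mathcal S$ maps the boundary of a piece $R$ to a positively oriented Jordan curve, which surrounds $p$ exactly when $p\subset R$. Boundaries of pieces generate the homology of $\C\setminus K$. So we can fix a continuous logarithm $u_\sigma$ of $(\sigma(z)-w)/(z-w)$ on $\C\setminus K$.

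Let $(x,k)$ be clean, with $x$ fixed by $\Gamma_1$. Comparing $D$-th powers on the connected set $A_2(x,k)\setminus K$, we find a $D$-th root of unity $\omega_\sigma=\omega_\sigma(x,k)$ such that
\begin{equation}\label{eq:omega}
\rho\circ\sigma=\omega_\sigma\,\rho\,\exp\bigl(u_\sigma\circ f^k/D\bigr)\quad\text{on }A_2(x,k)\setminus K.
\end{equation}
These rotation numbers have three properties.
\begin{enumerate}
\item[(a)] If $\sigma,\tau,\sigma\tau\in\mathcal S$, then $\omega_{\sigma\tau}=\omega_\sigma\omega_\tau+O(1/D)$. To see this, compose the formulas \eqref{eq:omega} on $\partial R_0$.
\item[(b)] Suppose that $(x,k+l)$ and $(p,k)$ are clean, and that $f^l$ maps $R_{-3}(x,k+l)$ onto $R_{-3}(p,k)$ with degree $e$. Then $\omega_\sigma(x,k+l)^e=\omega_\sigma(p,k)$, since $\rho_{p,k}\circ f^l$ is a constant multiple of $\rho_{x,k+l}^e$.
\item[(c)] If $\omega_\sigma=1+O(1/D)$, then each $z\in\partial R_0(x,k)$ is joined to $\sigma z$ by a lift under $f^k$ of a path of bounded length in $A_1(p,0)$. Indeed, $\omega_\sigma=\exp(2\pi i\delta/D)$ with a bounded integer $\delta$. Join $f^kz$ to $\sigma f^kz$ by a path of bounded length along which $\log(\cdot-w)$ increases by $u_\sigma(f^kz)+2\pi i\delta$. Its lift from $z$ ends at $\sigma z$, by \eqref{eq:omega} and injectivity of $\rho$.
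\end{enumerate}

\begin{lemma}\label{lem:rot}
There are an integer $q\ge1$, depending only on $f$ and $M$, and an infinite set $I$ of return times such that
$$\omega_\sigma(p,k)^q=1+O(1/D(p,k))\qquad\text{for }k\in I,\ \sigma\in\mathcal S.$$
\end{lemma}

\begin{proof}
{\bf Case 1.} $M$ is a cycle of period $s$. Let $e\ge2$ be the degree of $f^s$ on deep pieces around $p$, so that $D(p,js)=e^j$. Comparing winding numbers, we can write $f^s(z)-w=(z-w)^e\exp\kappa(z)$ on $A_1(p,s)$, with $\kappa$ holomorphic and bounded. If $k$ is a multiple of $s$, then
$$\rho_{p,k+s}=\mathrm{const}\cdot\rho_{p,k}\,\exp\bigl(\kappa\circ f^k/D(p,k+s)\bigr)\quad\text{on }A_1(p,k+s)\subset A_2(p,k).$$
Evaluating both formulas \eqref{eq:omega} on $\partial R_0(p,k+s)$, we get $\omega_\sigma(p,k+s)=\omega_\sigma(p,k)+O(1/D)$. By (b), also $\omega_\sigma(p,k+s)^e=\omega_\sigma(p,k)$. So $q=e-1$ works.

{\bf Case 2.} $M$ is infinite. We show that a second fixed end nearby prevents rotation, so that $q=1$ works. Write $Q_t=Q_t(p)$. Since $M$ has no isolated point, for infinitely many $t$ there is an end $y\in M$ in $Q_t\setminus Q_{t+1}$. For such a large $t$, let $k$ be the least return time with $k\ge t$, and let $F=f^{t-3m}$. By minimality of $M$, the differences $k-t$ are bounded. Passing to a subsequence, we may assume that $P=F(R_3(p,k))$ is a fixed piece. Then $k-t$ is fixed too.

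Fix a smooth arc $\alpha\subset V\setminus K$ from $\partial P$ to the boundary of the depth $m$ piece containing $P$, meeting each of the boundaries of the pieces between them once. Call the lifts of $\alpha$ under $F$ which start on $\partial R_3(p,k)$ {\em rays}. They cut the annulus
$$Y=Q_{t-2m}\setminus\overline{R_3(p,k)}$$
into cyclically ordered sectors. The part of any sector in $A_3(p,k)$ is mapped by $F$ conformally onto one fixed slit annulus. So $\arg\rho$ varies by $O(1/D)$ on this part.

Let $\sigma\in\mathcal S$. Since $\sigma y=y$, for $z\notin K$ close to $y$ both $z$ and $\sigma z$ lie in the sector containing $y$. Move $z$ within the connected set $Q_t\setminus(\overline{Q_{t+1}}\cup K)$ until one of $z,\sigma z$ first hits a ray. By \eqref{eq:m}, both points stay in $Q_{t-m}\setminus\overline{Q_{t+m+1}}\subset Y$, so they are still in the same closed sector. Call the point on the ray $\zeta$. The other is $\tau\zeta$, where $\tau=\sigma^{\pm1}$.

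Now slide $\zeta$ inward along its ray to $\partial R_0(p,k)$. By \eqref{eq:m}, the point $\tau\zeta$ stays in $Y$. It follows a lift under $F$ of part of the fixed arc $\tau(\alpha\cap F(\overline{Q_{t-m}}))\subset V\setminus K$. Cut that arc into finitely many subarcs, each lying in a disk in $V\setminus K$ whose intersection with $\alpha$ is connected or empty. A lift of such a disk meets at most one ray. Hence $\tau\zeta$ meets a bounded number of rays.

At the end, $\zeta\in\partial R_0(p,k)$ and $\tau\zeta\in A_1(p,k)$ are a bounded number of sectors apart. By \eqref{eq:omega}, $\omega_\tau=1+O(1/D)$. Composing the formulas \eqref{eq:omega} for $\tau$ and $\tau^{-1}$ gives the same for $\omega_{\tau^{-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Let $\sigma_1,\dots,\sigma_N\in\Gamma_1$. We show that if $N$ exceeds a bound depending only on $f$, then $\sigma_a\sigma_b^{-1}\in\Gamma_0$ for some $a\ne b$. Let $\mathcal S$ consist of all $\sigma_a^{\pm1}$ and $\sigma_a\sigma_b^{-1}$. Fix a persistent set $M$ and use the notation above.

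{\bf Step 1.} We color the maps $\sigma_a$. For $k\in I$, let $l(x)\ge0$ be the first entry time of an end $x$ to $R_{-3}(p,k)$, if there is one. Let $Z$ consist of $p$ and the critical ends. Let $Z_k$ be the set of $c\in Z$ for which $l(c)$ exists and $(c,k+l(c))$ is clean.

First entries have degree at most $2^d$. So (b) and Lemma~\ref{lem:rot} show that, for $c\in Z_k$, the number $\omega_{\sigma_a}(c,k+l(c))$ is within $O(1/D)$ of a root of unity of order dividing $q'=q\,(2^d)!$. The {\em color} of $\sigma_a$ is the list of these roots, indexed by $Z_k$. Replace $I$ by an infinite subset on which $Z_k$ and all the colors are constant. There are at most $(q')^{d+1}$ colors, whatever $N$ is.

Suppose that $\sigma_a$ and $\sigma_b$ have the same color, and put $\sigma=\sigma_a\sigma_b^{-1}$. By (a),
\begin{equation}\label{eq:small}
\omega_\sigma(c,k+l(c))=1+O(1/D)\qquad\text{for }k\in I,\ c\in Z_k.
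\end{equation}

{\bf Step 2.} Let $x$ be a non-conical end whose orbit closure $X$ contains $M$. We show that $x$ is tame for this $\sigma$.

The pieces of depth $n+k+3m$ in $A_3(p,k)$ are mapped univalently by $f^k$. As $k$ varies in $I$, they form a bounded family. By Lemma~\ref{lem:conical}(2), for large $k\in I$,
$$X\cap R_{-3}(p,k)\subset R_3(p,k).$$
Also, for large $k$, a piece of depth at least $n+k-3m$ meeting $X$ contains no critical end outside $X$. These two facts show that $(y,k+l(y))$ is clean whenever $y\in X$ and $l(y)$ exists.

Put $l=l(x)$. Let $r\le l$ be the first time at which $f^r(R_{-3}(x,k+l))$ contains an end $c\in Z$. Then $c\in X$ and $l(c)=l-r$, so $c\in Z_k$. Moreover, $f^r$ maps each $R_j(x,k+l)$ conformally onto $R_j(c,k+l(c))$.

Let $R^*=R_{-2}(\sigma x,k+l)$. By \eqref{eq:m}, $\sigma^{-1}(R^*\setminus K)\subset R_{-3}(x,k+l)$. Since $\sigma^{-1}$ commutes with $f^r$, the map $f^r$ is injective on $R^*\setminus K$, hence on $R^*$. Its image is $R_{-2}(c,k+l(c))$, because $\sigma f^r(x)\subset R_2(c,k+l(c))$. Thus
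$$\psi_R=(f^r|_{R^*})^{-1}\circ f^r$$
is holomorphic near the closure of $R=R_0(x,k+l)$.

For $z\in\partial R$, the points $\psi_R(z)$ and $\sigma z$ are the images of $f^rz$ and $\sigma f^rz$ under $(f^r|_{R^*})^{-1}$. By \eqref{eq:small} and (c), they are joined by a lift under $f^{k+l}|_{R^*}$ of a path of bounded length in $A_1(p,0)$. This map is unbranched over $A_2(p,0)\Supset A_1(p,0)$. So \eqref{eq:koebe} gives \eqref{eq:tame}, with $Q=Q_n(p)$ and $C$ independent of $k$.

{\bf Step 3.} There are at most $d$ persistent sets, each with a number of colors independent of $N$. For large $N$, some $\sigma_a,\sigma_b$ with $a\ne b$ therefore have the same color for every persistent set. By Step 2 and Lemma~\ref{lem:conical}, every end is tame for $\sigma_a\sigma_b^{-1}$. Lemma~\ref{lem:crit} gives $\sigma_a\sigma_b^{-1}\in\Gamma_0$.
\end{proof}

\section{The dimension of the vertical space}\label{sec:vert}
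In this section we linearize the equation defining $\mathcal H_\#(f)$. Keep $f\in\mathcal N$ and $U=U_f$. Choose $U^-\Subset U\Subset U^+\Subset V$ so that $A=U^+\setminus\overline{U^-}$ is a union of thin smooth annuli around the components of $\partial U$, with disjoint closures. We require that $f'\ne0$ on $\overline A$ and $f(\overline A)\cap\overline{U^+}=\emptyset$.

Let $\X$ be the Banach space of bounded holomorphic functions on $A$. Let $\X_+$ consist of those which extend holomorphically to $U^+$. Let $\X_-$ consist of those which extend holomorphically to $\C\setminus\overline{U^-}$ and vanish at $\infty$. By Cauchy's formula, $\X=\X_+\oplus\X_-$, and the projection $\Pi$ onto $\X_-$ is bounded. For $\gamma\in\X_-$, put
$$L\gamma=f'\gamma-\gamma\circ f\in\X,\qquad T\gamma=\Pi L\gamma\in\X_-.$$
The functions $L\gamma$ with $\gamma\in\ker T$ are Lyubich's vertical vector fields.

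\begin{theorem}\label{thm:linear}
The operator $T$ is onto, and $\dim\ker T=d$. As $v$ runs over $\mathcal B_W$, the functions $\frac d{dt}\big|_{t=0}\varphi_{f,f+tv}$ on $\C\setminus\overline V$ run over the restrictions of the elements of $\ker T$.
\end{theorem}

\begin{lemma}\label{lem:fred}
$T$ is a Fredholm operator of index $d$.
\end{lemma}

\begin{proof}
By Montel's theorem, $\gamma\mapsto\gamma\circ f$ is compact, so it suffices to consider $\gamma\mapsto\Pi(f'\gamma)$. This operator has the right inverse $\eta\mapsto\Pi(\eta/f')$, since $f'\X_+\subset\X_+$. Its kernel consists of the rational functions $\gamma$ which vanish at $\infty$, have all their poles in $U$, and make $f'\gamma$ holomorphic in $U$. This space has dimension $d$.
\end{proof}

For a function $\xi$ of class $C^1$ near $\C\setminus U$, write $\beta[\xi]=\mathcal C((\dbar\xi)^\#)$.

\begin{lemma}\label{lem:inv}
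Suppose in addition that $\xi$ is holomorphic near $\C\setminus V$, vanishes at $\infty$, and satisfies $f'\xi=\xi\circ f$ on $\partial U$. Then $\xi=\beta[\xi]$ outside $\overline U$.
\end{lemma}

\begin{proof}
Extend $\xi|_{\C\setminus U}$ by $\xi=(\xi\circ f^n)/(f^n)'$ on $V_n\setminus V_{n+1}$. The extension is continuous and piecewise $C^1$ on $\C\setminus K$, and its $\dbar$-derivative is $(\dbar\xi)^\#$. By \eqref{eq:poincare},
$$\int_{\partial V_{n+1}}|\xi|\,|dz|=\int_{\partial U}|\xi(w)|\sum_{f^n(z)=w}|(f^n)'(z)|^{-2}\,|dw|\longrightarrow0.$$
Apply the Cauchy--Pompeiu formula on $\C\setminus\overline{V_{n+1}}$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Fix a smooth function $\chi$, compactly supported in $U^+$ and equal to $1$ near $\overline U$. For $\eta\in\X$, let $\xi_\eta=\chi\eta/f'$, extended by zero outside $U^+$, and put
$$S\eta=\xi_\eta-\beta[\xi_\eta].$$
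Both $\dbar\xi_\eta$ and $(\dbar\xi_\eta)^\#$ vanish on $A\cap U$, and they agree outside $U$. So $S\eta\in\X_-$, and $\|S\eta\|\le C\sup_{A\cap\operatorname{supp}\chi}|\eta|$.

{\bf Step 1.} $TS=\Pi$. Indeed, with $\beta=\beta[\xi_\eta]$, we have $LS\eta-\eta=\beta\circ f-f'\beta$ on $A\cap U$. Since $\dbar\beta$ is $f$-invariant, the right side is holomorphic in $U$ by Weyl's lemma. So $LS\eta-\eta\in\X_+$. It follows that $T$ is onto and $S(\X_+)\subset\ker T$. By Lemma~\ref{lem:fred}, $\dim\ker T=d$.

{\bf Step 2.} $S(\mathcal B_W)=\ker T$. For $\gamma\in\X_-$, Lemma~\ref{lem:inv} applies to $\xi_{L\gamma}-\gamma$ and gives $SL\gamma=\gamma$. If $\gamma\in\ker T$, then $L\gamma\in\X_+$, so $S(\X_+)=\ker T$. By Runge's theorem, polynomials approximate every element of $\X_+$ uniformly on $\operatorname{supp}\chi$. Their images under $S$ are thus dense in the finite-dimensional space $\ker T$, and so they fill it.

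{\bf Step 3.} Let $v\in\mathcal B_W$, and let dots denote derivatives at $t=0$ along $g=f+tv$. Then $\dot\mu=(\dbar\dot h)^\#$, so $\dot\varphi=\beta[\dot h]$. By \eqref{eq:h}, the function $\dot h+\xi_v$ vanishes near $\partial U$ and near $\C\setminus V$. Lemma~\ref{lem:inv} gives $\beta[\dot h]+\beta[\xi_v]=0$ outside $\overline V$. That is, $\dot\varphi=Sv$ there.
\end{proof}

\section{Local equations for hybrid classes}\label{sec:proof}
We now show that $d$ of the equations defining a marked class imply all the others, and deduce the main theorem.

\begin{proposition}\label{prop:eq}
For every $f\in\mathcal N$ there are points $z_1,\dots,z_d\in\C\setminus\overline V$ such that, in a neighborhood of $f$, the holomorphic map
$$\Psi(g)=\bigl(\varphi_{f,g}(z_j)-z_j\bigr)_{j=1}^d$$
is a submersion with zero set $\mathcal H_\#(f)$.
\end{proposition}

\begin{proof}
Let $G$ and $\Phi$ be as in \eqref{eq:Phi}. The neighborhoods in \eqref{eq:h} do not depend on $g$, and $h_{f,g}$ and $\varphi_{f,g}$ tend uniformly to the identity as $g\to f$. So we can take the collar $A$ of \S\ref{sec:vert} so thin that, for $g$ near $f$, the function $\gamma_g=\Phi-\id$ belongs to $\X_-$, the map $G$ is holomorphic in a fixed neighborhood of $\overline{U^+}$, and \eqref{eq:Phi} holds on $A$. As $g\to f$, we have $\|\gamma_g\|\to0$, and $G\to f$ uniformly in that neighborhood.

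Choose $z_1,\dots,z_d\in\C\setminus\overline V$ so that evaluation at these points is an isomorphism from $\ker T$ to $\C^d$. By Theorem~\ref{thm:linear}, $D\Psi$ is onto at $f$, and hence near $f$. By the same theorem and the open mapping theorem,
\begin{equation}\label{eq:apriori}
\|\gamma\|\le C\Bigl(\|T\gamma\|+\sum_j|\gamma(z_j)|\Bigr)\qquad\text{for all }\gamma\in\X_-.
\end{equation}

Equation \eqref{eq:Phi} can be written as
$$\bigl[G\circ(\id+\gamma_g)-G\bigr]-\gamma_g\circ g=g-G.$$
The right side lies in $\X_+$. By Cauchy's estimates, the left side differs from $L\gamma_g$ by $o(1)\|\gamma_g\|$ as $g\to f$. Applying $\Pi$, we get $\|T\gamma_g\|\le o(1)\|\gamma_g\|$. Now $\Psi(g)=(\gamma_g(z_j))_j$. So if $g$ is close to $f$ and $\Psi(g)=0$, then \eqref{eq:apriori} forces $\gamma_g=0$, and $g\in\mathcal H_\#(f)$. Conversely, $\Psi$ vanishes on $\mathcal H_\#(f)$ by definition.
\end{proof}

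\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal V\subset\mathcal V_0$ be open and $f\in\mathcal V\cap\mathcal N$. Every $g\in\mathcal H_\#(f)$ has $\mathcal H_\#(g)=\mathcal H_\#(f)$. Applying Proposition~\ref{prop:eq} at each such $g$, we see that $\mathcal H_\#(f)\cap\mathcal V$ is an embedded submanifold of codimension $d$. It is closed in $\mathcal V$. By Proposition~\ref{prop:conn}, $\mathcal H_*(f,\mathcal V)$ is one of its connected components. A component of a manifold is open and closed in it, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.
\bibitem{Astorg} M. Astorg, \emph{The Teichm\"uller space of a rational map immerses into moduli space}, Adv. Math. 313 (2017).
\bibitem{ALM} A. Avila, M. Lyubich and W. de Melo, \emph{Regular or stochastic dynamics in real analytic families of unimodal maps}, Invent. Math. 154 (2003), 451--550.
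\bibitem{BH} B. Branner and J. H. Hubbard, \emph{The iteration of cubic polynomials II. Patterns and parapatterns}, Acta Math. 169 (1992), 229--325.
\bibitem{DP} L. DeMarco and K. Pilgrim, \emph{The classification of polynomial basins of infinity}, arXiv:1107.1091.
\bibitem{DH} A. Douady and J. H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 287--343.
\bibitem{KL} J. Kahn and M. Lyubich, \emph{The quasi-additivity law in conformal geometry}, Ann. of Math. 169 (2009), 561--593.
\bibitem{KSS} O. Kozlovski, W. Shen and S. van Strien, \emph{Rigidity for real polynomials}, Ann. of Math. 165 (2007), 749--841.
\bibitem{KvS} O. Kozlovski and S. van Strien, \emph{Local connectivity and quasi-conformal rigidity of non-renormalizable polynomials}, Proc. London Math. Soc. 99 (2009), 275--296.
\bibitem{LSW} M. Lin, W. Shen and Y. Wang, \emph{Complex analytic structure of hybrid classes of generalized polynomial-like mappings}, arXiv:2610.25983.
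\bibitem{L} M. Lyubich, \emph{Feigenbaum--Coullet--Tresser universality and Milnor's hairiness conjecture}, Ann. of Math. 149 (1999), 319--420.
\bibitem{PT} W. Peng and L. Tan, \emph{Quasi-conformal rigidity of multicritical maps}, Trans. Amer. Math. Soc. 367 (2015), 1151--1182.
\bibitem{QY} W. Qiu and Y. Yin, \emph{Proof of the Branner--Hubbard conjecture on Cantor Julia sets}, Sci. China Ser. A 52 (2009), 45--65.
\bibitem{Smania} D. Smania, \emph{Puzzle geometry and rigidity: the Fibonacci cycle is hyperbolic}, J. Amer. Math. Soc. 20 (2007), 629--673.
\end{thebibliography}

\end{document}
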